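\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Extrapolation of UMD Constants]{Sharp extrapolation of UMD constants and Burkholder's function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Banach space and let $\beta_{p,X}$, $1<p<\infty$, be its UMD constant, that is, the norm of the martingale transform on $L^p(X)$. We prove that for $1<p,q<\infty$
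\[
\beta_{p,X}\le \max\Big\{\frac{p-1}{q-1},\frac{q-1}{p-1}\Big\}\,\beta_{q,X}.
\]
The constant is sharp whenever $q$ lies between $p$ and $2$. In particular $\beta_{p,X}\le(p^*-1)\beta_{2,X}$, where $p^*-1=\max\{p-1,\frac1{p-1}\}$, which for a Hilbert space is Burkholder's inequality. For the other pairs $(p,q)$ we determine the best constant up to a factor that is at most $2$ and tends to $1$ as $q\to1$ or $q\to\infty$. The same upper estimates hold for the vector-valued Hilbert transform.
\end{abstract}
\maketitle

\section{\bf Introduction}

Let $X\neq\{0\}$ be a Banach space and $1<p<\infty$. The UMD constant $\beta_{p,X}$ is the least $\beta$ such that
\begin{equation}\label{umd}
\Big\|\sum_{k=1}^n\e_kd_k\Big\|_{L^p(X)}\le\beta\,\Big\|\sum_{k=1}^nd_k\Big\|_{L^p(X)}
\end{equation}
for all $X$-valued martingale differences $d_k$ and all signs $\e_k$. The space is called UMD if this constant is finite. Burkholder characterized these spaces geometrically in \cite{Bu81}. In \cite{Bu84} and \cite{Bu88} he showed that on the real line, and on every Hilbert space, the constant equals $p^*-1$. Here $p'=p/(p-1)$ and $p^*=\max\{p,p'\}$. The exact size of $\beta_{p,X}$ also matters for singular integrals. For instance, Geiss, Montgomery-Smith and Saksman \cite{GMS} proved that for a real space it is the norm of $R_1^2-R_2^2$ on $L^p(\R^2;X)$, where $R_1,R_2$ are the Riesz transforms.

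A basic fact of the theory, due to Pisier (see \cite{Ma} and \cite{Bu81}), is that the UMD property does not depend on $p$. Quantitatively,
\[
C_{p,q}:=\sup\Big\{\frac{\beta_{p,X}}{\beta_{q,X}}:\ X\text{ is a UMD space}\Big\}<\infty .
\]
This comparison is in constant use. It gives the exponential upper bound in Qiu's study \cite{Qiu} of iterated $L^p(L^q)$ spaces, and it carries the recent examples of Lorist and van Neerven \cite{LN} from $p=2$ to all exponents. The usual proofs go through Gundy's decomposition \cite{Gu} or a good-$\la$ inequality, and the standard explicit bound is
\[
C_{p,q}\le100\Big(\frac pq+\frac{p'}{q'}\Big),
\]
see \cite[Section 4.2]{HNVW}. This bound does not tend to $1$ as $p\to q$, and for $q=2$ it is far from returning Burkholder's constant. A Bellman function approach to Gundy's extrapolation was developed by Borovitskiy, Osipov and Tselishchev \cite{BOT}. To our knowledge, the value of $C_{p,q}$ has not appeared in the literature for any $p\ne q$. We compute it whenever $q$ lies between $p$ and $2$. It turns out that, as the exponent moves away from $2$, no Banach space has a UMD constant that grows by a larger factor than that of the real line.

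Several ingredients of the proof are classical. The Bellman function of \eqref{umd} is Burkholder's \cite{Bu86}. Transforming a martingale by a power of its maximal function and summing by parts is a device found in Garsia's book \cite{Ga}. Integrating a weak type estimate over all levels is a known way to reach Burkholder's constant in Hilbert space, see \cite{BM} and \cite{Os}. The point of our argument is that the Bellman function is even and convex in the variable that carries the transformed martingale. Because of this, Garsia's device can be used in an arbitrary Banach space with no loss in the constant.

\subsection{\bf Setting up the Bellman function}

By a \emph{sign} we mean $\pm1$. If $X$ is complex, one may instead let it mean any complex number of modulus one. All statements and proofs are valid under either convention.

Let $r_1,r_2,\dots$ be independent random variables taking the values $\pm1$ with probability $\frac12$. We call $(f,g)$ a \emph{simple pair} if, for some $n\ge0$,
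\begin{equation}\label{simple}
f=\sum_{k=1}^n r_k\phi_k,\qquad g=\sum_{k=1}^n \e_kr_k\phi_k,
\end{equation}
where the vectors $\phi_k\in X$ and the signs $\e_k$ are functions of $r_1,\dots,r_{k-1}$. Besides Burkholder's value of the scalar constant, we use three standard facts, all in \cite[Section 4.2]{HNVW}.

\begin{itemize}
\item[(F1)] The best constant in \eqref{umd} is unchanged if one tests only the pairs \eqref{simple} with non-random signs (Maurey \cite{Ma}).
\item[(F2)] $\beta_{p,X}=\beta_{p',X^*}$.
\item[(F3)] $\beta_{p,L^p(X)}=\beta_{p,X}$.
\end{itemize}

Fix a UMD space $X$ and $1<q<\infty$. Put $\beta=\beta_{q,X}$ and
\[
V(x,y)=\|y\|^q-\beta^q\|x\|^q .
\]
The Bellman function is
\begin{equation}\label{bellman}
U(x,y)=\sup\{\E\,V(x+f,y+g):\ (f,g)\text{ is a simple pair}\},\qquad x,y\in X .
\end{equation}
We regard it as a function with values in $(-\infty,\infty]$. It is lower semicontinuous, being a supremum of continuous functions. For a general space there is no formula for $U$, but a few of its properties are enough for our main result.

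\begin{theorem}\label{main}
Let $X$ be a UMD space and $1<p,q<\infty$. Then
\begin{equation}\label{mainineq}
\beta_{p,X}\le\max\Big\{\frac{p-1}{q-1},\frac{q-1}{p-1}\Big\}\,\beta_{q,X}.
\end{equation}
If $p\le q\le2$ or $2\le q\le p$, the constant is sharp, so that $C_{p,q}=\frac{p^*-1}{q^*-1}$. In particular,
\[
\beta_{p,X}\le(p^*-1)\,\beta_{2,X},\qquad 1<p<\infty,
\]
and $p^*-1$ cannot be replaced by a smaller number.
\end{theorem}

Thus, for every $X$, the quotient $\beta_{p,X}/(p^*-1)$ is nondecreasing on $(1,2]$ and nonincreasing on $[2,\infty)$.

By (F2) we have $C_{p,q}=C_{p',q'}$, so the only pairs left are those with $p<q$ and $q>2$. For these we do not find the exact value of $C_{p,q}$, but we find it up to a small factor. For $p<q$ write
\[
K_{p,q}=\frac{q-1}{p-1},\qquad J_{p,q}=\Big(1+\frac{q-p}{p}\,(p')^q\Big)^{1/q}.
\]

\begin{theorem}\label{second}
Let $1<p<q<\infty$. Then
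\[
\frac{p'}{q'}\le C_{p,q}\le J_{p,q}\le q^{1/q}(q')^{1/q'}\,\frac{p'}{q'} .
\]
Moreover, for every $1<p<\infty$,
\begin{equation}\label{asymp}
\lim_{r\to\infty}\frac{\beta_{p,\ell^r}}{r}=p',\qquad \lim_{r\to1}\,(r-1)\beta_{p,\ell^r}=p .
\end{equation}
\end{theorem}

The factor $q^{1/q}(q')^{1/q'}$ is at most $2$, and it tends to $1$ as $q\to\infty$.

\subsection{\bf Outline of the argument}

In Section \ref{properties} we collect the properties of $U$ and describe the processes to which they will be applied. In Section \ref{weighted} we obtain two $L^q$ estimates for the transformed martingale, with a power of the maximal function as weight. One is better for $q<2$ and the other for $q>2$. In Section \ref{removing} we remove the weight, using Doob's inequality and two elementary inequalities in one variable. Theorem \ref{main} is proved in Section \ref{proving}. Addendum 1 contains the examples needed for Theorem \ref{second}, and Addendum 2 treats the Hilbert transform.

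\subsection{\bf Properties of the Bellman function}\label{properties}

The following properties go back to Burkholder \cite{Bu86}. We include the short proof.

\begin{prop}\label{props}
For all $x,y,h\in X$ the function \eqref{bellman} satisfies:

{\rm(i)} Majorization: $U(x,y)\ge V(x,y)$.

{\rm(ii)} Initial condition: $U(x,0)\le0$.

{\rm(iii)} Contraction: $U(x,\theta y)\le U(x,y)$ for $0\le\theta\le1$.

{\rm(iv)} Concavity: $U(x,y)\ge\frac12U(x+h,y+\e h)+\frac12U(x-h,y-\e h)$ for every sign $\e$.
\end{prop}

\begin{proof}
(i) Take $f=g=0$.

(iii) Changing every $\e_k$ to $-\e_k$ shows that $U(x,-y)=U(x,y)$. Also $U(x,\cdot)$ is convex, as a supremum of convex functions. Since $\theta y$ is a convex combination of $y$ and $-y$, the claim follows.

(iv) Take two simple pairs $(f^\pm,g^\pm)$, written in the variables $r_2,r_3,\dots$ and padded with zeros to the same length. On $\{r_1=\pm1\}$ put $f=\pm h+f^\pm$ and $g=\pm\e h+g^\pm$. This is a simple pair. Insert it in \eqref{bellman} and take the supremum over $(f^\pm,g^\pm)$.

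(ii) Let $(f,g)$ be a simple pair and let $\sigma_1,\dots,\sigma_m$ be the values taken by the signs $\e_k$. Split each $r_k\phi_k$ into the $m$ terms $1_{\{\e_k=\sigma_j\}}r_k\phi_k$. In lexicographic order of $(k,j)$ these are martingale differences, for the filtration that reveals $1_{\{\e_k=\sigma_j\}}r_k$ at step $(k,j)$. Their sum is $f$, and their transform by the non-random signs $\sigma_j$ is $g$. Hence $\E V(f,g)\le0$, and so $U(0,0)\le0$. Changing every $\phi_k$ to $-\phi_k$ gives $U(-x,-y)=U(x,y)$. By (iii) and (iv),
\[
U(x,0)\le U(x,x)=\tfrac12U(x,x)+\tfrac12U(-x,-x)\le U(0,0)\le0.\qedhere
\]
\end{proof}

Property (iv) will enter only through the next definition. We write $dx_k=x_k-x_{k-1}$.

\begin{defi}\label{admissible}
Let $\delta>0$. A pair $(x_k,y_k)_{k\ge0}$ of bounded $X$-valued sequences, adapted to a filtration $(\F_k)$, is \emph{$\delta$-admissible} for $U$ if

(a) $x_0$ is constant and $y_0=0$;

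(b) $(x_k)$ is a martingale and $\|dx_k\|\le\delta$ for all $k\ge1$;

(c) for every $k\ge1$ and all bounded $\F_{k-1}$-measurable $\xi,\eta\in X$ and $w\ge0$,
\[
\E\,U(\xi+w\,dx_k,\ \eta+w\,dy_k)\le\E\,U(\xi,\eta).
\]
\end{defi}

By (i), these expectations are well defined in $(-\infty,\infty]$.

\section{\bf Two weighted estimates from the Bellman function}\label{weighted}

In this section and the next, $1<p<q<\infty$, $\beta>0$, and $U:X\times X\to(-\infty,\infty]$ is any lower semicontinuous function with properties (i), (ii), (iii). We fix a pair $(x_k,y_k)$ that is $\delta$-admissible for $U$. Our goal is the following estimate.

\begin{prop}\label{core}
For every $n\geq 0$,
\[
\|y_n\|_{L^p(X)}\le\min\{K_{p,q},J_{p,q}\}\,\beta\,\big(\|x_n\|_{L^p(X)}+\delta\big).
\]
\end{prop}

The proof is split into several lemmas. Put
\[
a_k=\|x_k\|+\delta,\qquad\la_k=\max_{0\le j\le k}a_j .
\]
Then $(a_k)$ is a bounded submartingale and $\la_k\ge\delta$. By (b),
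\begin{equation}\label{predict}
\|x_k\|\le a_{k-1}\le\la_{k-1},\qquad k\ge1 .
\end{equation}
Fix $n$ and abbreviate
\[
\la=\la_n,\qquad t=\frac{a_n}{\la_n}\in(0,1],\qquad b=\frac{\|y_n\|}{\beta},\qquad c=\frac qp-1 .
\]
Both lemmas of this section hold for all $p<q$. The headings indicate where each is the better one (see Remark \ref{compare}).

\subsection{\bf The estimate for $1<q\le2$}

We transform $(x_k)$ by a decreasing weight, but we simply multiply $(y_k)$ by that weight. Property (iii) absorbs the difference between the two operations.

\begin{lemma}\label{first}
$\E\,b^q\la^{p-q}\le\E\,\la^p(t+c)^q$.
\end{lemma}

\begin{proof}
Let $\gamma=1-p/q\in(0,1)$ and $w_k=\la_k^{-\gamma}$. Define
\[
z_0=w_0x_0,\qquad z_k=z_{k-1}+w_{k-1}\,dx_k .
\]
Since $0<w_k\le w_{k-1}$, property (iii) gives the pointwise inequality
\[
U(z_k,w_ky_k)\le U(z_k,w_{k-1}y_k)=U(z_{k-1}+w_{k-1}dx_k,\ w_{k-1}y_{k-1}+w_{k-1}dy_k).
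\]
By (c), $\E U(z_k,w_ky_k)\le\E U(z_{k-1},w_{k-1}y_{k-1})$. Iterating, and using (i) and (ii),
\[
\E\,V(z_n,w_ny_n)\le U(w_0x_0,0)\le0 .
\]
As $w_n^q=\la^{p-q}$, this says that
\begin{equation}\label{zbound}
\E\,b^q\la^{p-q}\le\E\,\|z_n\|^q .
\end{equation}

Summation by parts gives
\[
z_n=w_nx_n+\sum_{k=1}^n(w_{k-1}-w_k)\,x_k .
\]
By \eqref{predict},
\[
(w_{k-1}-w_k)\|x_k\|\le\la_{k-1}\int_{\la_{k-1}}^{\la_k}\gamma s^{-\gamma-1}\,ds\le\int_{\la_{k-1}}^{\la_k}\gamma s^{-\gamma}\,ds .
\]
These integrals add up to at most $\frac{\gamma}{1-\gamma}\la^{1-\gamma}=c\la^{p/q}$. Also $w_n\|x_n\|\le t\la^{p/q}$. Therefore $\|z_n\|\le(t+c)\la^{p/q}$, and the lemma follows from \eqref{zbound}.
\end{proof}

\subsection{\bf The estimate for $2\le q<\infty$}

Here we stop the pair at a level $s$ and then integrate in $s$.

\begin{lemma}\label{stopped}
$\E\,b^q\la^{p-q}\le\E\,\la^p(t^q+c)$.
\end{lemma}

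\begin{proof}
We claim that for every $s>0$
\begin{equation}\label{level}
\E\,(b^q-\|x_n\|^q)\,1_{\{\la\le s\}}\le s^q\,\PP(\la>s).
\end{equation}
If $s<a_0$, the left side is zero. Suppose $s\ge a_0$, and let $\tau=\inf\{k:a_k>s\}\ge1$. Apply (c) with $w=1_{\{\tau\ge k\}}$ for $k=1,\dots,n$, and then (i) and (ii). This gives
\[
\E\,V(x_{\tau\wedge n},y_{\tau\wedge n})\le U(x_0,0)\le0 .
\]
On $\{\la\le s\}=\{\tau>n\}$ the integrand equals $\beta^q(b^q-\|x_n\|^q)$. On the complement $\|x_\tau\|\le a_{\tau-1}\le s$, so the integrand is at least $-\beta^qs^q$. This proves \eqref{level}.

Multiply \eqref{level} by $(q-p)s^{p-q-1}$ and integrate over $(0,\infty)$. Fubini's theorem applies, because all the variables are bounded and $\la\ge\delta$. We get
\[
\E\,(b^q-\|x_n\|^q)\la^{p-q}\le c\,\E\,\la^p .
\]
It remains to use $\|x_n\|\le t\la$.
\end{proof}

\section{\bf Removing the weight}\label{removing}

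Doob's inequality $s\,\PP(\la>s)\le\E\,a_n1_{\{\la>s\}}$, integrated against $s^{p-2}\,ds$, gives $\E\la^p\le p'\,\E\,a_n\la^{p-1}$. In terms of the variable
\[
u=p't-1\in\Big(-1,\frac1{p-1}\Big]
\]
this reads
\begin{equation}\label{doob}
\E\,\la^pu\ge0 .
\end{equation}
So it is natural to expand the estimates of Section \ref{weighted} around $u=0$. The linear terms will be handled by \eqref{doob}. For the remainders we put
\[
G_r(u)=\frac{(1+u)^r-1-ru}{r},\qquad r>1,\quad u>-1 .
\]
From now on $K=K_{p,q}$ and $J=J_{p,q}$.

\begin{lemma}\label{elemK}
If $-1<u\le\frac1{p-1}$, then $G_q(u/K)\le G_p(u)$.
\end{lemma}

\begin{proof}
Let $v=(p-1)u\in(1-p,1]$, so that $u/K=v/(q-1)$. For $\al\ge p-1$,
\[
G_{\al+1}\Big(\frac v\al\Big)=\int_0^v\psi(\al,s)\,ds,\qquad \psi(\al,s)=\frac{(1+s/\al)^\al-1}{\al}.
\]
We must show that this integral is nonincreasing in $\al$. It suffices to check that $\partial_\al\psi\ge0$ for $-\al<s\le0$ and $\partial_\al\psi\le0$ for $0\le s\le1$. With $L=\al\log(1+s/\al)$, differentiation gives
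\[
\al^2e^{-L}\,\partial_\al\psi=\big(L-1+e^{-L}\big)-\frac{\al s}{\al+s}.
\]
The bracket is always nonnegative, which settles the case $s\le0$.

If $s\ge0$, then $L\ge0$ and the bracket is at most $L^2/2$. The inequality $\log(1+z)\le z/\sqrt{1+z}$, valid for $z\ge0$, gives $L^2\le\al s^2/(\al+s)$. Hence, for $0\le s\le1$,
\[
\al^2e^{-L}\,\partial_\al\psi\le\frac{\al s}{\al+s}\Big(\frac s2-1\Big)\le0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{elemJ}
If $-1<u\le\frac1{p-1}$, then $G_q(u)\le J^qG_p(u)$.
\end{lemma}

\begin{proof}
Both $G_p$ and $G_q$ vanish at $0$ together with their first derivatives. Since $1+u\le p'$,
\[
\frac{G_q''(u)}{G_p''(u)}=K(1+u)^{q-p}\le K(p')^{q-p}.
\]
So it is enough to prove $K(p')^{q-p}\le J^q$. Put $s=q-p$ and use $e^z\ge1+z$ twice:
\begin{align*}
(p')^{-s}J^q&=(p')^{-s}+\frac{s}{p-1}(p')^{p-1}\\
&\ge1-s\log p'+\frac s{p-1}\big(1+(p-1)\log p'\big)=1+\frac s{p-1}=K.\qedhere
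\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
Let $(C,h(t))$ be either $(K,(t+c)^q)$ or $(J,t^q+c)$, and put $b_0=C/p'$. By Lemmas \ref{first} and \ref{stopped}, in both cases
\[
\E\,b^q\la^{p-q}\le\E\,\la^ph(t).
\]
Apply the inequality $z^p\le1+\frac pq(z^q-1)$ to $z=b/(b_0\la)$, multiply by $\la^p$ and take expectations. This gives
\begin{equation}\label{young}
b_0^{-p}\,\E\,b^p\le\E\,\la^p\big(1+pR\big),\qquad R=\frac1q\Big(\frac{h(t)}{b_0^q}-1\Big).
\end{equation}

In the first case $b_0=(q-1)/p=1/p'+c$ and $(t+c)/b_0=1+u/K$. By Lemma \ref{elemK},
\[
R=G_q(u/K)+u/K\le G_p(u)+u/K .
\]
In the second case $b_0^q=(p')^{-q}+c$ and $h(t)/b_0^q-1=J^{-q}\big((1+u)^q-1\big)$. By Lemma \ref{elemJ},
\[
R=J^{-q}\big(G_q(u)+u\big)\le G_p(u)+J^{-q}u .
\]
Thus in both cases $R\le G_p(u)+\kappa u$ with a constant $\kappa<1$. Equivalently,
\[
1+pR\le(1+u)^p-p(1-\kappa)u .
\]
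Insert this in \eqref{young} and use \eqref{doob}:
\[
b_0^{-p}\,\E\,b^p\le\E\,\la^p(1+u)^p=(p')^p\,\E\,a_n^p .
\]
Hence $\|b\|_p\le C\|a_n\|_p\le C\big(\|x_n\|_{L^p(X)}+\delta\big)$.
\end{proof}

\begin{remark}\label{compare}
We have $K<J$ for $q<2$, $K=J$ for $q=2$, and $K>J$ for $q>2$. To see this, consider
\[
(p-1)^q(K^q-J^q)=(q-1)^q-(p-1)^q-p^{q-1}(q-p).
\]
It vanishes at $p=q$, and its derivative in $p$ is $q\,[\,p^{q-1}-(p-1)^{q-1}-(q-1)p^{q-2}\,]$. By the mean value theorem this derivative has the sign of $2-q$. In particular, the stopping time argument of Lemma \ref{stopped} does not give the sharp constant when $q<2$.
\end{remark}

\section{\bf Proving the main result}\label{proving}

We return to the Bellman function \eqref{bellman}, with $\beta=\beta_{q,X}$. To use Proposition \ref{core} we only have to make the steps of the martingale small.

\begin{prop}\label{down}
If $1<p<q<\infty$, then $\beta_{p,X}\le\min\{K_{p,q},J_{p,q}\}\,\beta_{q,X}$.
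\end{prop}

\begin{proof}
Let $(f,g)$ be a pair \eqref{simple} of length $N$ with non-random signs. Let $M$ be the largest value of the $\|\phi_j\|$. Given $\delta>0$, choose a positive integer $m\ge M/\delta$.

Let $\rho_1,\rho_2,\dots$ be independent symmetric $\pm1$ variables, $(\F_k)$ their filtration, and $S_k=(\rho_1+\dots+\rho_k)/m$. Put $T_0=0$, and let $T_j$ be the first $k>T_{j-1}$ with $|S_k-S_{T_{j-1}}|=1$. These times are almost surely finite, and the variables $r_j'=S_{T_j}-S_{T_{j-1}}$ are again independent symmetric $\pm1$ variables. Set $x_0=y_0=0$ and, for $T_{j-1}<k\le T_j$ and $1\le j\le N$,
\[
dx_k=\frac{\rho_k}{m}\,\phi_j(r_1',\dots,r_{j-1}'),\qquad dy_k=\e_j\,dx_k .
\]
For $k>T_N$ set $dx_k=dy_k=0$.

Both sequences are bounded by $NM$. Moreover $dx_k=\rho_kh_k$ and $dy_k=\rho_k\sigma_kh_k$, where the vector $h_k$ and the sign $\sigma_k$ are $\F_{k-1}$-measurable and $\|h_k\|\le\delta$. So (a) and (b) of Definition \ref{admissible} hold. Condition (c) follows from Proposition \ref{props}(iv) by conditioning on $\F_{k-1}$.

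As $n\to\infty$, the pair $(x_n,y_n)$ converges almost surely to a pair with the distribution of $(f,g)$. Proposition \ref{core} and bounded convergence give
\[
\|g\|_{L^p(X)}\le\min\{K,J\}\,\beta_{q,X}\big(\|f\|_{L^p(X)}+\delta\big).
\]
Let $\delta\to0$ and use (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $p<q$, inequality \eqref{mainineq} is contained in Proposition \ref{down}. If $p>q$, then $p'<q'$, and by (F2)
\[
\beta_{p,X}=\beta_{p',X^*}\le\frac{q'-1}{p'-1}\,\beta_{q',X^*}=\frac{p-1}{q-1}\,\beta_{q,X}.
\]
If $q$ lies between $p$ and $2$, the constant in \eqref{mainineq} equals $(p^*-1)/(q^*-1)$. By Burkholder's theorem it is attained when $X$ is a Hilbert space.
\end{proof}

\begin{remark}
If $X$ is a Hilbert space and $q=2$, then $\beta=1$ and $U=V$ by orthogonality. Burkholder's theorem was used only for sharpness, so the argument above derives his upper bound $p^*-1$ from the $L^2$ isometry.
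\end{remark}

Since the constant in \eqref{mainineq} tends to $1$ as $p\to q$, the inequality can be iterated with no fixed loss at each step.

\begin{cor}\label{iterated}
{\rm(1)} If $\beta_{q,X}=q^*-1$, then $\beta_{p,X}=p^*-1$ for every $p$ such that $q$ lies between $p$ and $2$.

{\rm(2)} Let $1<p_0,\dots,p_n<\infty$, $p_{n+1}=2$ and $X=L^{p_1}(L^{p_2}(\cdots L^{p_n}))$. Then
\[
p_0^*-1\le\beta_{p_0,X}\le\exp\sum_{j=0}^n\Big|\log\frac{p_j-1}{p_{j+1}-1}\Big| .
\]
The two bounds coincide if the sequence $p_0,p_1,\dots,p_n,2$ is monotone.
\end{cor}

\begin{proof}
Every nonzero space contains the scalar field, so $\beta_{p,X}\ge p^*-1$. With Theorem \ref{main} this gives (1). For (2), let $X_{n+1}$ be the scalar field and $X_j=L^{p_j}(X_{j+1})$. Use \eqref{mainineq} to pass from $\beta_{p_j,X_{j+1}}$ to $\beta_{p_{j+1},X_{j+1}}$. For $j<n$ the latter equals $\beta_{p_{j+1},X_{j+2}}$ by (F3), and for $j=n$ it equals $1$.
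\end{proof}

\section{Addendum 1: the spaces $\ell^r$}

Here we prove Theorem \ref{second}. The examples combine the extremals of Burkholder's inequality with those of Hardy's inequality. Lower bounds for UMD constants of lattices that use conditional expectations on disjoint blocks in a similar way appear in Bourgain \cite{Bo} and Qiu \cite{Qiu}. We begin with a standard translation argument.

\begin{lemma}\label{block}
Let $r>3$. There are a finite-dimensional space $Y$, isometric to some $\ell^r_d$, and a $Y$-valued simple pair $(\Xi,H)$ with non-random signs, such that $\|\Xi\|=1$ and $\|H\|\ge r-2$ at every point.
\end{lemma}

\begin{proof}
Since $\beta_{r,\R}=r-1$, by (F1) there is a real simple pair $(f,g)$ with non-random signs such that $\|f\|_r=1$ and $\|g\|_r\ge r-2$. View $f,g$ as functions on the group $D=\{\pm1\}^N$ with its uniform probability measure, and let $Y=L^r(D)$. For $\omega\in D$ put
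\[
\Xi(\omega)=f(\omega\,\cdot\,),\qquad H(\omega)=g(\omega\,\cdot\,).
\]
This is a pair \eqref{simple} in the variable $\omega$, with the same signs as $(f,g)$. The norms are as stated, because translations are isometries of $Y$.
\end{proof}

\begin{prop}\label{lower}
For $1<p<\infty$ we have $\liminf_{r\to\infty}\beta_{p,\ell^r}/r\ge p'$.
\end{prop}

\begin{proof}
Fix $n$ and $r>3$. Embed $n$ copies of $Y$ in $\ell^r$ on disjoint blocks of coordinates. Let $(\Xi^j,H^j)$, $1\le j\le n$, be independent copies of the pair from Lemma \ref{block}, the $j$-th taking values in the $j$-th block. Let $T$ be uniform on $\{1,\dots,n\}$ and independent of these pairs. Put
\[
A_j=j^{-1/p},\qquad m_j=\frac{A_1+\dots+A_j}{j}\ge A_j .
\]
For $0\le j\le n$ let $M_j=m_j$ on $\{T\le j\}$ and $M_j=A_T$ on $\{T>j\}$. Thus $M_j$ is the conditional expectation of $A_T$ given $\max\{T,j\}$.

We build a martingale and its transform in stages $j=n,n-1,\dots,1$. At the start of stage $j$ we know $\max\{T,j\}$ and the variables defining $\Xi^i$ for $i>j$. The stage has two parts.

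\begin{itemize}
\item Reveal the variables defining $\Xi^j$ one at a time, and add the differences of $1_{\{T\le j\}}m_j\Xi^j$. Give them the signs of Lemma \ref{block}.
\item Reveal whether $T=j$, and add $(M_{j-1}-M_j)\sum_{i\ge j}\Xi^i$. Give it the sign $+1$.
\end{itemize}

All these increments have conditional mean zero, and all vanish on $\{T>j\}$. By induction, the martingale equals $M_{j-1}\sum_{i\ge\max\{j,T\}}\Xi^i$ after stage $j$. So its final value $f$ satisfies
\[
f=A_T\sum_{i\ge T}\Xi^i,\qquad\|f\|\le n^{1/r}A_T .
\]
The component of the transform $g$ in the $T$-th block is $m_TH^T+(A_T-m_T)\Xi^T$. Hence $\|g\|\ge(r-3)m_T$, and
\[
\beta_{p,\ell^r}\ge(r-3)\,n^{-1/r}\Big(\sum_{j=1}^nm_j^p\Big/\sum_{j=1}^nA_j^p\Big)^{1/p}.
\]
Divide by $r$ and let $r\to\infty$. Then let $n\to\infty$. The last factor tends to $p'$, because $m_j/A_j\to p'$ and $\sum A_j^p$ diverges.
\end{proof}

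\begin{proof}[Proof of Theorem \ref{second}]
Proposition \ref{down} gives $C_{p,q}\le J_{p,q}$. Since $(p')^{-q}\le q/p'=q-q/p$, we have $J_{p,q}^q\le(q-1)(p')^q$. That is,
\begin{equation}\label{Jbound}
J_{p,q}\le p'(q-1)^{1/q}=q^{1/q}(q')^{1/q'}\,\frac{p'}{q'} .
\end{equation}
For $r>\max\{p,2\}$ we have $\beta_{r,\ell^r}=r-1$ by (F3). Proposition \ref{down} and \eqref{Jbound} then give
\[
\beta_{p,\ell^r}\le p'(r-1)^{1+1/r}.
\]
With Proposition \ref{lower} this proves the first limit in \eqref{asymp}. The second follows by (F2). Finally,
\[
C_{p,q}\ge\lim_{r\to\infty}\frac{\beta_{p,\ell^r}}{\beta_{q,\ell^r}}=\frac{p'}{q'} .\qedhere
\]
\end{proof}

\section{Addendum 2: the Hilbert transform}

Let $\hbar_{p,X}$ be the norm on $L^p(\T;X)$ of the periodic Hilbert transform $f\mapsto\tilde f$, computed on trigonometric polynomials. Proposition \ref{core} applies to this constant as well, with a different Bellman function. That function was used by Hollenbeck, Kalton and Verbitsky \cite{HKV}, and by Os\k{e}kowski and Yaroslavtsev \cite{OY}, who exploited its convexity in the second variable.

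\begin{theorem}\label{hilbert}
Let $X$ be a Banach space, $1<p,q<\infty$ and $\hbar_{q,X}<\infty$. Then
\[
\hbar_{p,X}\le\max\Big\{\frac{p-1}{q-1},\frac{q-1}{p-1}\Big\}\,\hbar_{q,X}.
\]
If $p<q$, then also $\hbar_{p,X}\le J_{p,q}\,\hbar_{q,X}$.
\end{theorem}

We need the theorem of Poletsky \cite{Po} and Bu--Schachermayer \cite{BS} in the following form. \emph{If $V:\C^d\to\R$ is continuous, then
\[
z\mapsto\sup\Big\{\int_\T V\circ F:\ F:\C\to\C^d\text{ is a polynomial},\ F(0)=z\Big\}
\]
is plurisuperharmonic or identically $+\infty$.} The measure on $\T$ is normalized.

\begin{proof}[Proof of Theorem \ref{hilbert}]
Since $\hbar_{p,X}=\hbar_{p',X^*}$, we may assume $p<q$. Put $\beta=\hbar_{q,X}$ and define $V$ as before. Let $f$ be an $X$-valued trigonometric polynomial. Keeping $\beta$ fixed, we replace $X$ by the real linear span of the values of $f$. Then $X$ is real and finite-dimensional, and we identify $(x,y)$ with $x+iy\in X+iX\cong\C^d$. Let
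\[
U(x,y)=\sup_\varphi\int_\T V(x+\varphi,\,y+\tilde\varphi),
\]
where $\varphi$ runs over the $X$-valued trigonometric polynomials of mean zero. This is the envelope in the theorem just quoted.

Property (i) is obtained by taking $\varphi=0$. Property (ii) holds because $\tilde\varphi$ is the Hilbert transform of $x+\varphi$. In particular $U\not\equiv+\infty$, so $U$ is plurisuperharmonic. The function $U(x,\cdot)$ is convex. It is also even, since the Hilbert transform of $\varphi(-\theta)$ is $-\tilde\varphi(-\theta)$. This gives (iii).

Let $F$ be the polynomial with boundary values $f+i\tilde f$. Let $Z$ be planar Brownian motion started at $0$, and let $\tau$ be its exit time from the unit disc. Put $\tau_0=0$ and
\[
\tau_k=\tau\wedge\inf\big\{s>\tau_{k-1}:\ \|\operatorname{Re}F(Z_s)-\operatorname{Re}F(Z_{\tau_{k-1}})\|\ge\delta\big\}.
\]
Define $x_k+iy_k=F(Z_{\tau_k})$, and let $\F_k$ be the Brownian $\sigma$-algebra at time $\tau_k$. Conditions (a) and (b) of Definition \ref{admissible} hold, since $F(0)\in X$ and $\operatorname{Re}F(Z_{s\wedge\tau})$ is a bounded continuous martingale.

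To check (c), condition on $\F_{k-1}$. The function
\[
\zeta\mapsto U\big(\xi+i\eta+w(F(\zeta)-F(Z_{\tau_{k-1}}))\big)
\]
is superharmonic on $\C$ or identically $+\infty$. By the strong Markov property, its conditional mean at $Z_{\tau_k}$ is at most its value $U(\xi,\eta)$ at $Z_{\tau_{k-1}}$.

By continuity of paths, almost surely $\tau_k=\tau$ for all large $k$. Also $Z_\tau$ is uniform on $\T$. Proposition \ref{core} and bounded convergence give
\[
\|\tilde f\|_{L^p(X)}\le\min\{K_{p,q},J_{p,q}\}\,\beta\,\big(\|f\|_{L^p(X)}+\delta\big).
\]
Letting $\delta\to0$ finishes the proof.
\end{proof}

\begin{remark}
We do not claim that Theorem \ref{hilbert} is sharp. By Pichorides \cite{Pi}, $\hbar_{p,\R}=\cot\frac{\pi}{2p^*}$, which lies between $\frac2\pi(p^*-1)$ and $p^*-1$. So when $q$ lies between $p$ and $2$, the constant in Theorem \ref{hilbert} is within a factor $\pi/2$ of the best one.
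\end{remark}

\end{document}
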